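\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\begin{document}
\title{On the parameters of elation generalized quadrangles in even characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that an elation generalized quadrangle of order $(s,t)$ with $s<t$ and $st$ even has order $(q,q^2)$, $(q^2,q^3)$ or $(q^4,q^5)$, where $q$ is a power of $2$. Except for the order $(4,8)$, we also determine the elation group up to isomorphism: it is elementary abelian, or it is the elation group of the Hermitian quadrangle $H(4,q^2)$, or it is one specific group of order $q^{13}$. The order $(q^4,q^5)$ can occur only if $q\ge4$ and the quadric $Q^+(11,q)$ has a $3$-system. Apart from that family, this settles the Main Parameter Conjecture for elation quadrangles with $s\le t$ and $st$ even.
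\end{abstract}

\section{Introduction}

Let $\cS$ be a finite generalized quadrangle of order $(s,t)$, so that there are $s+1$ points on a line and $t+1$ lines on a point. We always assume that $s,t\ge2$. One calls $\cS$ an elation generalized quadrangle with base point $P$ and elation group $G$ if $G$ is a group of automorphisms that fixes every line on $P$ and is regular on the points not collinear with $P$. It is a translation generalized quadrangle if $G$ is abelian, and a skew translation generalized quadrangle if $G$ contains $t$ elements fixing all points collinear with $P$. Up to duality and Payne derivation, all known finite generalized quadrangles are elation quadrangles. Our general references are \cite{FGQ,course}.

The Main Parameter Conjecture, as it is called in \cite{central}, predicts that a finite generalized quadrangle with $s\le t$ has order $(q,q)$, $(q-1,q+1)$, $(q,q^2)$ or $(q^2,q^3)$ for a prime power $q$. For elation quadrangles with $s\le t$, Frohardt \cite{Fro} proved that $s$ and $t$ are powers of one prime. The divisibility condition \cite[1.2.2]{FGQ} then leaves $s=t$ and all the orders $(q^n,q^{n+1})$ with $n\ge1$. The problem is to bound $n$, and to find out which groups of order $s^2t$ can serve as elation groups.

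Earlier answers assume that a parameter is prime, or that the group already has some structure. Elation quadrangles with $s$ prime are classical by Bloemen, Thas and Van Maldeghem \cite{BTVM}, and those with $t$ prime were determined by Bamberg, Penttila and Schneider \cite{BPS}. Payne and Thas showed that a translation quadrangle with $s$ even has $t=s$ or $t=s^2$, see \cite[8.7.2]{FGQ}. Hachenberger \cite{Hach} studied elation groups with a factorized normal subgroup, and K. Thas \cite{central} proved the conjecture for a large class of skew translation quadrangles. Completing work of Ott \cite{ott}, Feng \cite{feng} proved Payne's conjecture that the elation group of a skew translation quadrangle of even order $(s,s)$ is abelian. A skew translation quadrangle has $t\le s$, so the last three papers leave the range $s<t$ untouched.

We treat that range in even characteristic, with no hypothesis on the group. Let $q$ be a power of $2$, let $Q$ be a nondegenerate quadratic form of type $\epsilon=\pm$ on $\F_q^d$, and choose a bilinear form $b$ with $b(v,v)=Q(v)$. We write $E_d^\epsilon(q)$ for the group on $\F_q^d\times\F_q$ with product
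\[
 (v,x)(w,y)=(v+w,\,x+y+b(v,w)).
\]
Its isomorphism type does not depend on $b$, and $E_6^-(q)$ is the elation group of $H(4,q^2)$. Following Shult and Thas \cite{ST}, a $3$-system of the hyperbolic quadric $Q^+(11,q)$ is a set of $q^5+1$ totally singular $4$-dimensional vector subspaces $V_i$ such that $V_i^\perp\cap V_j=0$ for $i\ne j$.

\begin{thm}\label{thm_main}
Let $\cS$ be an elation generalized quadrangle of order $(s,t)$ with elation group $G$, where $s<t$ and $st$ is even. Then $q:=t/s$ is a power of $2$, and one of the following holds.
\begin{enumerate}
\item[(1)] $(s,t)=(q,q^2)$, and $G$ is elementary abelian.
\item[(2)] $(s,t)=(q^2,q^3)$, and $G\cong E_6^-(q)$ if $q>2$.
\item[(3)] $(s,t)=(q^4,q^5)$ with $q\ge4$, $G\cong E_{12}^+(q)$, and $Q^+(11,q)$ has a $3$-system.
\end{enumerate}
\end{thm}

\begin{corollary}
An elation generalized quadrangle with $s\le t$ and $st$ even satisfies the Main Parameter Conjecture, unless its order is $(q^4,q^5)$ with $q\ge 4$. If $t=s^2$, it is a translation generalized quadrangle.
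\end{corollary}

Cases (1) and (2) occur. We know no example in case (3), but we have not been able to exclude it. In case (2) we identify the group and not the quadrangle. For comparison, J. A. Thas \cite{BLT} proved that for odd $q$ the quadrangles of order $(q^2,q^3)$ coming from $1$-systems of $W(5,q)$ with the BLT-property are classical.

The paper is organized as follows. In Section 2.1 we recall the group ring relations of \cite{feng}. In Sections 2.2 and 2.3 we use them to show that the Frattini subgroup $\Phi$ of $G$ is central and elementary abelian. Squaring is then a quadratic map from $G/\Phi$ to $\Phi$, and Section 3 is a study of this map. We prove that its components are nondegenerate in Section 3.1, and construct a field of scalars in Section 3.2. In Section 3.3 we count its zeros in two ways. The resulting equation bounds $n$, and Theorem \ref{thm_main} follows.

For a group $H$ we put $H^\#:=H\setminus\{1\}$, and similarly for a vector space. We use the conventions $[x,y]=x^{-1}y^{-1}xy$ and $[x,y,z]=[[x,y],z]$, and $g^G$ denotes the conjugacy class of $g$. A subset of $G$ is identified with the sum of its elements in $\Q[G]$.

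\section{The elation group}

From now on, $\cS$ and $G$ are as in Theorem \ref{thm_main}. By Frohardt's theorem \cite{Fro}, the elation group of a quadrangle with $s\le t$ has prime power order. Hence $G$ is a $2$-group of order $s^2t$, and $q=t/s$ is a power of $2$ with $q\ge2$. By Kantor's construction \cite[Section~8.2]{FGQ}, $G$ has subgroups $A_i\le A_i^*$, $0\le i\le t$, of orders $s$ and $st$ such that
\begin{enumerate}
\item[(K1)] $A_iA_j\cap A_k=1$ whenever $i,j,k$ are distinct,
\item[(K2)] $A_i^*\cap A_j=1$, and so $A_jA_i^*=G$, whenever $i\ne j$.
\end{enumerate}
Let $\Phi$ be the Frattini subgroup of $G$, and put $\varphi:=|\Phi|$.

\subsection{Characters}

The three lemmas here are known. The first two are contained in \cite[Lemma~2.1, Proposition~2.4]{feng}. The third is a form of Benson's congruence \cite[1.9.1]{FGQ}, closely related to the character $\chi_T$ of \cite{feng}. We include the short proofs. Put $X:=\sum_iA_i$ and $Y:=\sum_iA_i^*$.

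\begin{lemma}\label{lem_part}
Fix $i$. Every $g\in G\setminus A_i^*$ has a unique expression $g=ba$ with $a\in A_i$ and $b\in\bigcup_{j\ne i}A_j^\#$. Moreover,
\begin{equation}\label{eqn_XY}
 XA_i=G-A_i^*+(s+t)A_i,\qquad YA_i=tG+sA_i^*.
\end{equation}
\end{lemma}
\begin{proof}
By (K1) and (K2), the $t(s-1)s$ products $ba$ are distinct and lie outside $A_i^*$. As $|G\setminus A_i^*|=t(s-1)s$, they exhaust that set. This gives the first equation, and the second follows from (K2).
\end{proof}

\begin{lemma}\label{lem_lin}
Let $\xi$ be a nonprincipal linear character of $G$ that is trivial on $A_i$. Then $\xi$ is trivial on exactly one of $A_0,\ldots,A_t$ if it is trivial on $A_i^*$, and on exactly $q+1$ of them otherwise.
\end{lemma}
\begin{proof}
Let $u$ be the number in question. Applying $\xi$ to the first equation of \eqref{eqn_XY} gives $us^2=(s+t)s-\xi(A_i^*)$, and $\xi(A_i^*)$ is $st$ or $0$ in the two cases.
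\end{proof}

Let $\pi$ be the sum of the permutation characters of $G$ on the cosets of $A_0,\ldots,A_t$, and define $\pi^*$ in the same way from $A_0^*,\ldots,A_t^*$.

\begin{lemma}\label{lem_benson}
For all $g\in G$ we have $\pi(g)\equiv\pi^*(g)\pmod{q+1}$.
\end{lemma}
\begin{proof}
Put $T:=tX-Y$. By \eqref{eqn_XY} we have $TA_i=(s+t)(tA_i-A_i^*)$, and multiplication by $A_i^*$ gives $TA_i^*=0$. Thus $T^2=t(s+t)T$, so
\[
 e:=\frac{T}{t(s+t)}=\frac1{q+1}\sum_{i=0}^t\left(\frac{A_i}{|A_i|}-\frac{A_i^*}{|A_i^*|}\right)
\]
is an idempotent. The trace of the map $x\mapsto gxe$ on $\Q[G]$ is the value at $g$ of the character of $\Q[G]e$, so it is an integer. By linearity in $e$, it equals $(\pi(g)-\pi^*(g))/(q+1)$.
\end{proof}

\subsection{Normality of the subgroups $A_i^*$}

Counting maximal subgroups is a familiar tool for groups with many pairwise complementary subgroups. Here Lemma \ref{lem_lin} makes it effective.

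\begin{lemma}\label{lem_good}
At most $s-2$ of the subgroups $A_i$ meet $\Phi$ nontrivially.
\end{lemma}
\begin{proof}
Let $B$ be the character group of $G/\Phi$, and let $B_i$ consist of its members that are trivial on $A_i$. Then $|B_i|=|B|\cdot|A_i\cap\Phi|/s$. By Lemma \ref{lem_lin}, a nonprincipal character lies in at most $q+1$ of the $B_i$. Each $A_i^*$ lies in a maximal subgroup of $G$, and the corresponding character belongs to $B_i$ and to no other $B_j$. Therefore
\[
 \sum_{i=0}^t(|B_i|-1)\le(q+1)(|B|-1)-q(t+1),
\]
and so $\sum_i|B_i|<(q+1)|B|$. This says that $\sum_i|A_i\cap\Phi|<s+t$, that is, $\sum_i(|A_i\cap\Phi|-1)\le s-2$.
\end{proof}

\begin{proposition}\label{prop_normal}
Each $A_i^*$ contains $\Phi$. In particular, each $A_i^*$ is normal in $G$ and each $A_i$ is elementary abelian.
\end{proposition}
\begin{proof}
Assume that $\Phi\not\le A_i^*$. Among the subgroups that contain $A_i^*$ but not $\Phi$, let $K$ be maximal, and put $D:=[G:K]$. Let $\bar G$ be the permutation group induced by $G$ on the $D$ cosets of $K$, and use bars for images in $\bar G$. Then $\bar\Phi=\Phi(\bar G)\ne1$, so $\bar\Phi$ contains a central involution $z$ of $\bar G$. As $\bar K$ is a point stabilizer, $z\notin\bar K$. The maximality of $K$ now shows that $\bar K\bar\Phi=\bar K\la z\ra$, a subgroup of index $D/2$.

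Let $j\ne i$. The group $\bar A_j$ is transitive by (K2). If it is abelian, then $\bar A_j\la z\ra$ is abelian and transitive, hence regular, and so $z\in\bar A_j$. If it is nonabelian, then $\bar A_j'\ne1$. In either case
\begin{equation}\label{eqn_meet}
 \bar A_j\cap\bar\Phi\ne1.
\end{equation}

Let $B$ now be the character group of $\bar G/\bar\Phi$, and let $B_0$ be the subgroup of characters trivial on $\bar K$. Then $|B_0|=D/2$. Put $x:=[B:B_0]$. If $x=1$, then $\bar K\le\bar\Phi$ and so $\bar G=\bar A_j$ for every $j\ne i$. By Lemma \ref{lem_good} one of these $A_j$ is elementary abelian, contrary to $\bar\Phi\ne1$. Thus $x>1$.

Let $r$ be the number of $j\ne i$ for which $\bar A_j$ is regular. For such a $j$, the image of $\bar A_j$ in $\bar G/\bar\Phi$ has order at most $D/2$ by \eqref{eqn_meet}. So at least $x-1$ nonprincipal members of $B$ are trivial on $\bar A_j$, and none of them lies in $B_0$ because $A_jK=G$. Since $|B\setminus B_0|=(x-1)D/2$, Lemma \ref{lem_lin} yields
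\[
 r\le(q+1)D/2.
\]
If $D=s$, then every $\bar A_j$ with $j\ne i$ is regular, and we get $t\le(s+t)/2$, which is false. If $D\le s/2$, then $r\le(s+t)/4<t/2$. But $\bar A_j$ is regular whenever $A_j$ is abelian, so $r\ge t-s+2>t/2$ by Lemma \ref{lem_good}. This contradiction shows that $\Phi\le A_i^*$ for all $i$. Finally, $A_i\cap\Phi=1$ by (K2).
\end{proof}

If $\Phi=1$, then $\cS$ is a translation quadrangle with $s$ even and $s<t$. By \cite[8.7.2]{FGQ} we have $t=s^2$, which is case (1) of Theorem \ref{thm_main}. \emph{For the rest of the paper we assume that $\Phi\ne1$.}

\subsection{Conjugacy classes}

The use of Benson's congruence in the next proof is similar to its use for skew translation quadrangles in \cite{central}. We need the following fact: if $2^m\equiv-1\pmod{q+1}$, then $2^m$ is an odd power of $q$. Indeed, write $2^m=q^kw$ with $1\le w<q$. Then $(-1)^kw+1$ is a multiple of $q+1$ of absolute value at most $q$, so $k$ is odd and $w=1$.

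\begin{lemma}\label{lem_class}
We have $\bigcap_iA_i^*=G'=\Phi$, and $a^G=a\Phi$ for every $a\in A_i^\#$. Moreover, $s=q^n$ with $n$ even and $\varphi=q^c$ with $c$ odd.
\end{lemma}
\begin{proof}
Put $U:=\bigcap_iA_i^*$. This is a normal subgroup that contains $\Phi$ and meets every $A_i$ trivially. For $z\in U^\#$ we have $\pi(z)=0$ and $\pi^*(z)=(t+1)s$. As $q+1$ is odd, Lemma \ref{lem_benson} gives $t\equiv-1\pmod{q+1}$. Hence $t$ is an odd power of $q$, and $n$ is even.

Take $a\in A_i^\#$ and $g\in aU$. Then $g$ lies in $A_i^*$ and in no other $A_j^*$, so $\pi^*(g)=s$. By Lemma \ref{lem_benson}, $\pi(g)\ne0$, so some conjugate of $g$ lies in $\bigcup_jA_j$. All conjugates of $g$ lie in $aU$, and $a$ is the only element of $aU$ in that union. Thus $g$ is conjugate to $a$. It follows that $aU=a^G\subseteq aG'$, whence $U=G'=\Phi$.

Finally $\pi(a)=|C_G(a)|/s=st/\varphi$. Lemma \ref{lem_benson} gives $st/\varphi\equiv s$, and so $\varphi\equiv t\equiv-1\pmod{q+1}$.
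\end{proof}

We regard $V:=G/\Phi$ as a vector space over $\F_2$. Let $V_i$ and $W_i$ be the images of $A_i$ and $A_i^*$, and put $\cO:=\bigcup_iV_i^\#$. Then
\begin{equation}\label{eqn_V}
 |V|=s^2t/\varphi,\quad |V_i|=s,\quad V=V_j\oplus W_i\ \ (i\ne j),\quad \bigcap_iW_i=0.
\end{equation}
In particular $|\cO|=(t+1)(s-1)$, and $\cO$ spans $V$ since the $A_i$ generate $G$ by Lemma \ref{lem_part}.

\begin{lemma}\label{lem_coset}
If $v\in V\setminus W_i$, then $v+V_i$ contains exactly $\varphi$ elements of $\cO$. In particular, $c<n$.
\end{lemma}
\begin{proof}
The preimage of $v+V_i$ is a union of $\varphi$ left cosets of $A_i$ outside $A_i^*$. By Lemma \ref{lem_part}, each of them contains exactly one element of $\bigcup_jA_j^\#$, and this union is mapped bijectively onto $\cO$. Hence $\varphi\le s$, and $c\ne n$ by parity.
\end{proof}

The next argument is of the kind used by Macdonald \cite{Mac} for Camina groups.

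\begin{lemma}\label{lem_central}
The subgroup $\Phi$ is central and elementary abelian.
\end{lemma}
\begin{proof}
Assume that $[\Phi,G]\ne1$. Choose a normal subgroup $M$ of $G$ of index $2$ in $[\Phi,G]$, and put $\bar G:=G/M$. This group has class $3$. Let $C$ be the centralizer of $\bar\Phi=\bar G'$. Commutation embeds $\bar G/C$ in the group of homomorphisms from $\bar\Phi$ to $[\bar\Phi,\bar G]\cong C_2$, so $[\bar G:C]\le\varphi<s$. Hence each $A_i$ contains an element $a\ne1$ with $\bar a\in C$.

Let $x\in A_i$ and $y\in G$. The Hall--Witt identity reads $[a,x,y][x,y,a][y,a,x]\in M$. Here $[a,x]=1$ and $[x,y,a]\in M$, so $[y,a,x]\in M$. By Lemma \ref{lem_class}, $[y,a]$ runs through $\Phi$ as $y$ runs through $G$. Thus $\bar x\in C$. The $A_i$ generate $G$, so $C=\bar G$, a contradiction.

Therefore $\Phi$ is central. Each of its elements has the form $[a,y]$ with $a\in A_0^\#$, and $[a,y]^2=[a^2,y]=1$.
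\end{proof}

\section{The squaring map}

By Lemma \ref{lem_central} there is a well-defined quadratic map
\[
 \sigma:V\to\Phi,\qquad g\Phi\mapsto g^2,
\]
whose polar map is the commutator. It vanishes on $\cO$. For a homomorphism $\omega:\Phi\to\F_2$, let $\sigma_\omega:=\omega\circ\sigma$, and let $\beta_\omega$ be the polar form of this quadratic form. We recall that a quadratic form $\tau$ on $V$ whose polar form has rank $2k$ satisfies $|\sum_v(-1)^{\tau(v)}|\le|V|/2^k$. If the polar form is nondegenerate, the sum is $\epsilon|V|^{1/2}$, where $\epsilon=\pm1$ is the type of $\tau$.

Since $s=q^n$ with $n$ even, either $s\ge16$ or $(s,t)=(4,8)$. The latter falls under case (2) of Theorem \ref{thm_main}. \emph{We assume from now on that $s\ge16$.}

\subsection{Nondegeneracy}

\begin{proposition}\label{prop_perp}
Let $\omega\ne0$. Then $\beta_\omega$ is nondegenerate, and $V_i^\perp=W_i$ with respect to $\beta_\omega$ for all $i$.
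\end{proposition}
\begin{proof}
Write $\tau:=\sigma_\omega$ and $\beta:=\beta_\omega$, and let $R$ be the radical of $\beta$. Lemma \ref{lem_class} shows that $V_i\cap R=0$. Hence $|V_i^\perp|=|V|/s=|W_i|$ and $|V/R|\ge s^2$. The second fact gives
\begin{equation}\label{eqn_gauss}
 \Big|\sum_{v\in V}(-1)^{\sigma_\omega(v)}\Big|\le|V|/s\qquad\text{for every }\omega\ne0.
\end{equation}

Suppose that $E:=V_i^\perp$ is different from $W_i$, so that $E_1:=E\cap W_i$ is a proper subspace of $E$. The radical of $\beta$ on $E$ is $V_i+R$. For $w\in E\setminus E_1$, Lemma \ref{lem_coset} provides $a\in V_i$ with $w+a\in\cO$, and so $\tau(w)=\tau(w+a)=0$. Thus
\begin{equation}\label{eqn_van}
 \tau\text{ vanishes on }E\setminus E_1.
\end{equation}

(i) We show that $\tau$ does not vanish on all of $E$. Otherwise $E=V_i+R$, and $\tau$ induces a hyperbolic form on the space $V/R$ of order $s^2$. This form has $(s-1)(s/2+1)$ nonzero singular vectors, and the image of each $V_j$ contains $s-1$ of them. If a nonzero vector $v+R$ lies in the image of $V_j$, then the nonprincipal character $(-1)^{\beta(v,\cdot)}$ is trivial on $V_j$. By Lemma \ref{lem_lin} this happens for at most $q+1$ indices $j$. Therefore $t+1\le(q+1)(s/2+1)$, that is, $s(q-1)\le2q$. This forces $s\le4$, a contradiction.

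(ii) We show that $R\le W_i$ and $|V|=4s^2|R|$. By \eqref{eqn_van}, $\tau(y)=\beta(w,y)$ for all $y\in E_1$ and $w\in E\setminus E_1$. If $[E:E_1]\ge4$, choose $w,w'$ such that $w,w',w+w'\notin E_1$. Then $\tau(y)=\tau(y)+\tau(y)=0$ on $E_1$, contrary to (i). So $[E:E_1]=2$, and $\tau$ restricts to a nonzero linear form on $E_1$. Its kernel has index $4$ in $E$ and is the radical of $\beta$ on $E$, so it equals $V_i+R$. Both claims follow.

(iii) By (ii), $R\le W_j$ for every $j$ with $V_j^\perp\ne W_j$, and the same is clear for the other $j$. Thus $R=0$ by \eqref{eqn_V}, and $|V|=4s^2$. This means that $q^{n+1-c}=t/\varphi=4$. The exponent is even, so $q=2$ and $\varphi=s/2\ge8$. By \eqref{eqn_gauss}, the number of zeros of $\sigma$ is
\[
 \frac1\varphi\sum_\omega\sum_{v\in V}(-1)^{\sigma_\omega(v)}\le\frac{|V|}{\varphi}+\frac{|V|}{s}\le\frac{s^2}2+4s.
\]
This is smaller than $|\cO|=(2s+1)(s-1)$, which is absurd.

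We conclude that $V_i^\perp=W_i$ for all $i$, and then $R\le\bigcap_iW_i=0$.
\end{proof}

For $v\in V$, let $k(v)$ be the number of indices $i$ with $v\in W_i$. Thus $k(0)=t+1$, and $k(v)=1$ for $v\in\cO$. The parity argument below is modelled on the one for translation quadrangles, cf. \cite[1.5.2]{FGQ}.

\begin{lemma}\label{lem_k}
Let $v\notin\cO\cup\{0\}$. Then $k(v)\in\{0,q+1\}$, and $k(v)=q+1$ if $v$ is a zero of $\sigma$.
\end{lemma}
\begin{proof}
Fix $\omega\ne0$. By Proposition \ref{prop_perp}, the character $(-1)^{\beta_\omega(v,\cdot)}$ is nonprincipal. It is trivial on $V_i$ exactly when $v\in W_i$, and it is trivial on no $W_i$. The first claim now follows from Lemma \ref{lem_lin}.

If $v$ is a zero of $\sigma$, then a preimage $g$ of $v$ is an involution. For each $i$ with $v\notin W_i$, write $g=ba$ with $b\in A_j^\#$ and $a\in A_i$ as in Lemma \ref{lem_part}. Here $a\ne1$ because $v\notin\cO$. Then $g\notin A_j^*$, and $g=g^{-1}=ab$ is the expression of $g$ that belongs to the index $j$. So $i\mapsto j$ is a fixed point free involution on a set of $t+1-k(v)$ indices. As $t$ is even, $k(v)$ is odd.
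\end{proof}

\subsection{A field of scalars}

Let $\cK$ be the ring of linear maps $V\to V$ that send each $V_i$ into itself. It is the analogue of the kernel of a translation quadrangle \cite[Section~8.5]{FGQ}.

\begin{lemma}\label{lem_field}
The ring $\cK$ is a field.
\end{lemma}
\begin{proof}
By Wedderburn's theorem it suffices to show that a map $\theta\in\cK$ with kernel $N\ne0$ is zero. Put $N_i:=N\cap V_i$. If $v\in N\setminus W_i$ and $b\in(v+V_i)\cap V_j^\#$, then $j\ne i$ and $\theta(b)=\theta(b-v)\in V_i\cap V_j=0$. Therefore
\begin{equation}\label{eqn_closed}
 (v+V_i)\cap\cO\subseteq N\qquad\text{for all }v\in N\setminus W_i.
\end{equation}
For $i\ne j$, count the pairs $(a,b)\in N_i^\#\times N_j^\#$ with $a+b\in\cO$. By \eqref{eqn_closed} and Lemma \ref{lem_coset}, their number is $(\varphi-1)(|N_i|-1)$, and by symmetry it is also $(\varphi-1)(|N_j|-1)$. So all $N_i$ have the same order $s_1$. Since $N\not\le W_i$ for some $i$, \eqref{eqn_closed} shows that $s_1\ge2$.

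The set $N\setminus W_i$ contains exactly $t(s_1-1)$ elements of $\cO$, and there are $\varphi$ of them in each of its cosets of $N_i$. Hence $t(s_1-1)<\varphi|N|/s_1$, and so $|N|>ts_1^2/(2\varphi)$. Both sides are powers of $2$, so $|N|\ge ts_1^2/\varphi$ and $|\theta(V)|\le(s/s_1)^2$. The $t+1$ subspaces $\theta(V_i)$ have order $s/s_1$ and meet pairwise trivially. If $s_1<s$, this gives $t\le s/s_1$, which is false. Thus $s_1=s$, and $\theta=0$.
\end{proof}

Fix $\omega_0\ne0$, and write $\tau:=\sigma_{\omega_0}$ and $\beta:=\beta_{\omega_0}$. The elements of $\cK$ that are self-adjoint with respect to $\beta$ form a subfield $F$. Let $\cQ$ be the $\F_2$-space of quadratic forms on $V$ that vanish on $\cO$ and whose polar forms vanish on $V_i\times W_i$ for all $i$. It contains every $\sigma_\omega$ by Proposition \ref{prop_perp}.

\begin{lemma}\label{lem_forms}
The map $\lambda\mapsto\tau\circ\lambda$ is an additive bijection from $F$ onto $\cQ$. In particular, $|F|\ge\varphi$, and the nonzero members of $\cQ$ are nondegenerate and all of the same type $\epsilon$.
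\end{lemma}
\begin{proof}
The form $\tau\circ\lambda$ vanishes on $\cO$ and has polar form $\beta(\lambda^2\cdot,\cdot)$, so it lies in $\cQ$. Conversely, the polar form of a member of $\cQ$ can be written as $\beta(\theta\cdot,\cdot)$ with $\theta$ self-adjoint. Then $\theta(V_i)\le W_i^\perp=V_i$, so $\theta\in F$. A member of $\cQ$ is determined by its polar form, because $\cO$ spans $V$. As squaring is an additive bijection of $F$, the first claim follows. The forms $\sigma_\omega$ are distinct, and $\tau\circ\lambda$ is isometric to $\tau$ for $\lambda\ne0$. This gives the other claims.
\end{proof}

\begin{lemma}\label{lem_phi}
We have $\varphi=q$ and $|V|=s^3$.
\end{lemma}
\begin{proof}
For $2\le l\le t$, put $K_l:=V_l\cap(V_0+V_1)$. Applying Lemma \ref{lem_coset} to the cosets $b+V_0$ with $b\in V_1^\#$, we obtain
\[
 \sum_{l=2}^t(|K_l|-1)=(s-1)(\varphi-1)<(t-1)(\varphi-1).
\]
Each $K_l$ is a vector space over $F$, and $|F|\ge\varphi$. Hence some $K_l$ is zero. Then $s^3\le|V|=s^2t/\varphi$, so $\varphi\le q$. Equality holds because $\varphi=q^c$.
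\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}

\begin{proposition}\label{prop_count}
Either $n=2$ and $\epsilon=-1$, or $n=4$ and $\epsilon=1$. In both cases $|F|=q$.
\end{proposition}
\begin{proof}
Let $\cQ'$ be a subspace of $\cQ$ that contains all the $\sigma_\omega$. Put $f:=|\cQ'|$, and let $Z$ be the set of common zeros of $\cQ'$. For a nonzero $\tau'\in\cQ'$, the sum of $(-1)^{\tau'(v)}$ over $V$ is $\epsilon s^{3/2}$. The sum over $W_i$ has the same value, since each coset of $V_i$ outside $W_i=V_i^\perp$ contributes zero. With $\Gamma:=\epsilon(f-1)s^{3/2}$, it follows that
\begin{equation}\label{eqn_Z}
 f|Z|=s^3+\Gamma,\qquad f|Z\cap W_i|=s^2+\Gamma.
\end{equation}
The set $Z$ contains $\cO\cup\{0\}$ and consists of zeros of $\sigma$. By Lemma \ref{lem_k},
\begin{align*}
 \sum_{i=0}^t|Z\cap W_i|=\sum_{v\in Z}k(v)&=t+1+|\cO|+(q+1)(|Z|-1-|\cO|)\\
 &=(q+1)|Z|-qt(s-1).
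\end{align*}
Substituting \eqref{eqn_Z} and using $t=qs$, we get $s^2(s-1)-fqt(s-1)=q(s-1)\Gamma$. Therefore
\[
 s^2/q-ft=\epsilon(f-1)s^{3/2}.
\]
Put $y:=q^{n/2-1}$, so that $s^2/q=ty^2$ and $s^{3/2}=ty$. The last equation becomes
\begin{equation}\label{eqn_key}
 (y-\epsilon f)(y+\epsilon)=0.
\end{equation}

First take $\cQ'$ to consist of the forms $\sigma_\omega$, so that $f=q$. If $\epsilon=-1$, then \eqref{eqn_key} gives $y=1$ and $n=2$. If $\epsilon=1$, it gives $y=q$ and $n=4$.

Next take $\cQ'=\cQ$, so that $f=|F|\ge q$. If $\epsilon=1$, then $f=y=q$ by \eqref{eqn_key}. If $\epsilon=-1$, then \eqref{eqn_Z} shows that
\[
 (q^6+q^3)/f-q^3=|Z|\ge|\cO|+1=q^5-q^3+q^2,
\]
and again $f=q$.
\end{proof}

\begin{lemma}\label{lem_16}
If $n=4$, then $q\ne2$.
\end{lemma}
\begin{proof}
Assume that $q=2$. Then $V=\F_2^{12}$ and $\cQ=\{0,\tau\}$, and in suitable coordinates $\tau=x_1y_1+\cdots+x_6y_6$. Let $h:V\to\F_2$ be the reduction of $1+k$ modulo $2$. Each $W_i$ has codimension $4$, so $h$ is a polynomial function of degree at most $4$. By Lemma \ref{lem_k}, $h$ vanishes on every $W_i$ and on the zeros of $\tau$. Also $h\ne0$. For otherwise $k(v)=3$ on the $3600$ vectors outside $\cO\cup\{0\}$, whereas $\sum_vk(v)=33\cdot256<3\cdot3600$.

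We claim that $h=\tau g$ for some function $g$ of degree at most $2$. The graded ring of the polynomial functions on $V$ is $\F_2[x_i,y_i]/(x_i^2,y_i^2)$. Multiplication by $\tau$ makes it a complex, which is the tensor product of six complexes with bases $\{1,x_i,y_i,x_iy_i\}$. Each factor has homology only in degree $1$, so the product has homology only in degree $6$. Since $\tau h=h$, the leading form of $h$ is annihilated by $\tau$ in the graded ring, and so it is a multiple of $\tau$. Subtracting a suitable multiple of $\tau$ from $h$ lowers the degree and preserves the vanishing on the zeros of $\tau$. The claim follows by induction on the degree.

As $\tau(1+\tau)=0$, we may replace $g$ by $g+1+\tau$ if necessary and assume that $g(0)=0$. Then $g$ is a quadratic form, with polar form $\gamma$ say, and it vanishes on the vectors $w\in W_i$ with $\tau(w)=1$. For such a $w$ and $a\in V_i$ we have $\tau(w+a)=1$, so
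\[
 g(a)=\gamma(w,a).
\]
The form induced by $\tau$ on $W_i/V_i$ is hyperbolic of dimension $4$, so it is the orthogonal sum of two anisotropic planes. Hence the vectors $w$ span $W_i$, and three of them have sum zero. Adding the three corresponding equations gives $g(a)=0$, and then $\gamma$ vanishes on $V_i\times W_i$. Thus $g\in\cQ$, and so $h=\tau$ because $h\ne0$. But $\tau$ does not vanish on $W_i$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We have already dealt with the cases $\Phi=1$ and $(s,t)=(4,8)$. In the remaining cases, Proposition \ref{prop_count} and Lemma \ref{lem_16} show that $(s,t)$ is $(q^2,q^3)$ or $(q^4,q^5)$ with $q\ge4$, and that $F=\F_q$. So $V$ has dimension $3n$ over $\F_q$, and each $V_i$ is a subspace of dimension $n$.

Let $\mathrm{Tr}:\F_q\to\F_2$ be the trace. By Lemma \ref{lem_forms}, $\tau(\lambda v)$ is additive in $\lambda$. Hence there is a unique map $Q:V\to\F_q$ with
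\[
 \tau(\lambda v)=\mathrm{Tr}(\lambda^2Q(v))\qquad\text{for all }\lambda\in\F_q,\ v\in V.
\]
It satisfies $Q(\mu v)=\mu^2Q(v)$. Its polar map $b_Q$ is symmetric and satisfies $\mathrm{Tr}(\mu\, b_Q(v,w))=\beta(\mu v,w)$ for all $\mu\in\F_q$, so it is $\F_q$-bilinear and nondegenerate. Thus $Q$ is a nondegenerate quadratic form over $\F_q$. It has type $\epsilon$, since $\tau=\mathrm{Tr}\circ Q$.

By Lemma \ref{lem_forms} and the equality $|F|=\varphi$, the forms $\sigma_\omega$ are precisely the forms $\mathrm{Tr}(\mu Q)$ with $\mu\in\F_q$. We can therefore identify $\Phi$ with $\F_q$ in such a way that $\sigma=Q$. The squaring map determines the squares and commutators of preimages of a basis of $V$ over $\F_2$, so it determines a presentation of $G$. Hence $G\cong E_{3n}^\epsilon(q)$, which is $E_6^-(q)$ for $n=2$ and $E_{12}^+(q)$ for $n=4$.

Finally, each $V_i$ is totally singular for $Q$, and $V_i^\perp\cap V_j=W_i\cap V_j=0$ for $i\ne j$. For $n=4$, the $q^5+1$ subspaces $V_i$ therefore form a $3$-system of $Q^+(11,q)$.
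\end{proof}

\begin{thebibliography}{99}

\bibitem{BPS} J. Bamberg, T. Penttila, C. Schneider, Elation generalised quadrangles of order $(s,p)$, where $p$ is prime, arXiv:0709.0800.

\bibitem{BTVM} I. Bloemen, J. A. Thas, H. Van Maldeghem, Translation ovoids of generalized quadrangles and hexagons, Geom. Dedicata 72 (1998), 19--62.

\bibitem{feng} T. Feng, On finite generalized quadrangles of even order, arXiv:2206.11437.

\bibitem{Fro} D. Frohardt, Groups which produce generalized quadrangles, J. Combin. Theory Ser. A 48 (1988), 139--145.

\bibitem{Hach} D. Hachenberger, Groups admitting a Kantor family and a factorized normal subgroup, Des. Codes Cryptogr. 8 (1996), 135--143.

\bibitem{Mac} I. D. Macdonald, Some $p$-groups of Frobenius and extra-special type, Israel J. Math. 40 (1981), 350--364.

\bibitem{ott} U. Ott, On AS-configurations, skew-translation generalized quadrangles of even order and a conjecture of Payne, J. Algebra 586 (2021).

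\bibitem{FGQ} S. E. Payne, J. A. Thas, Finite Generalized Quadrangles, second edition, European Mathematical Society, Z\"urich, 2009.

\bibitem{ST} E. E. Shult, J. A. Thas, $m$-systems of polar spaces, J. Combin. Theory Ser. A 68 (1994), 184--204.

\bibitem{BLT} J. A. Thas, The uniqueness of $1$-systems of $W_5(q)$ satisfying the BLT-property, with $q$ odd, Des. Codes Cryptogr. 44 (2007).

\bibitem{course} K. Thas, A Course on Elation Quadrangles, European Mathematical Society, Z\"urich, 2012.

\bibitem{central} K. Thas, Central aspects of skew translation quadrangles, I, arXiv:1406.4002.

\end{thebibliography}

\end{document}
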